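\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\proof}{\par\medskip\upshape\emph{Proof. }}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.} }
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AutLie}{\mathrm{AutLie}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\Alt}{\mathrm{Alt}}
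\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{{-1}}
\begin{document}

\title{{\bf An epimorphism onto a semisimple Lie group is essentially continuous}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the abstract surjective homomorphisms from a locally compact
group onto a simple Lie group $S$, with no countability assumption on the
group and no assumption on the kernel. If $S$ is noncompact and absolutely
simple, all of them are continuous. If $S$ is complex, they are continuous up
to a field automorphism. If $S$ is compact, the discontinuous ones come from
limits along ultrafilters. In particular, an absolutely simple Lie group has
exactly two locally compact group topologies. The main step is to show that no
simple Lie group is an abstract quotient of a profinite group. Semisimple
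groups are treated as well.
\end{abstract}

The topology of a simple Lie group is largely determined by its group
structure. For isomorphisms between Lie groups this goes back to
\'E.~Cartan \cite{Car}, B.~van der Waerden \cite{vdW} and H.~Freudenthal
\cite{Freu}; see also A.~Borel and J.~Tits \cite{BT}. Extending work of
R.~Kallman \cite{Ka} on compact groups, L.~Kramer \cite{Kr} proved that an
absolutely simple Lie group has only one group topology which is locally
compact and $\sigma$-compact. O.~Braun, K.~H.~Hofmann and Kramer \cite{BHK}
then passed from isomorphisms to surjective homomorphisms, for locally compact
and for Polish groups, under a countability condition on the kernel. In a
different direction, N.~Nikolov, J.~Schneider and A.~Thom \cite{NST} answered a
question of B.~Zilber by showing that a \emph{compact} simple Lie group is not
an abstract quotient of a product of finite groups.

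The countability conditions in \cite{Kr} and \cite{BHK} serve to show that the
homomorphism is measurable. They leave aside uncountably many cosets of an open
subgroup, and kernels which are not measurable. Our aim is to remove both
conditions. The following is a special case of what we prove.

\medskip\noindent\textbf{Theorem}
{\em Let $S$ be an absolutely simple real Lie group. The only locally compact
group topologies on $S$ are the Lie group topology and the discrete topology.
If $S$ is not compact, then every abstract surjective homomorphism from a
locally compact group onto $S$ is continuous.}

\medskip\noindent
The full result is Theorem~\ref{Main}. It covers semisimple groups, also
disconnected ones, and describes the exceptions that occur for compact and for
complex factors. Corollary~\ref{Center} allows an arbitrary center; the case of
an infinite center is listed as open in the preprint version of \cite{BHK}. The
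central point is Theorem~\ref{Profinite}, which extends the result of
\cite{NST} to all simple Lie groups, including the complex ones. We rely on
theorems of Nikolov and D.~Segal, and hence on the classification of the finite
simple groups.

\begin{Num}\textbf{Notation}\label{Notation}
Topological groups are Hausdorff. Homomorphisms are not assumed to be
continuous, and an \emph{epimorphism} is a surjective homomorphism. We put
$[a,b]=a^\inv b^\inv ab$, and $H'$, $H''$, $H'''$ are the terms of the abstract
derived series of $H$.

A \emph{simple Lie group} is a connected Lie group with trivial center and
simple Lie algebra $\fs$. It is simple as an abstract group. Either it is
\emph{absolutely simple}, that is, $\fs\otimes_\RR\CC$ is simple, or it is a
complex Lie group. Let $S=S_1\times\cdots\times S_n$ be a product of simple Lie
groups, with projections $\pr_i$. Its normal subgroups are the subproducts. We
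write $\Aut(S)$ for the group of abstract automorphisms and
$\AutLie(S)=\Aut(\fs)\subseteq\GL(\fs)$ for the group of continuous ones. The
latter is a real algebraic group. We identify $S$ with its identity component,
which has finite index. For $\alpha,g\in\Aut(S)$ we put
$c_\alpha(g)=\alpha g\alpha^\inv$, so that $c_\alpha$ agrees with $\alpha$ on~$S$.

Two facts on locally compact groups will be used without further reference.
A continuous epimorphism between such groups is open if its domain is
$\sigma$-compact \cite[5.29]{HR}. A Borel subgroup of countable index is open,
by the Steinhaus--Weil theorem \cite[20.17]{HR}.
\end{Num}

From Kramer's theorem we need only the classical case of two Lie groups.

\begin{Thm}\label{Classical}
Let $\theta:L\to S$ be an abstract isomorphism of simple Lie groups. If $S$ is
absolutely simple, then $\theta$ is a homeomorphism. If $S$ is complex, then
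$\alpha\circ\theta$ is a homeomorphism for some $\alpha\in\Aut(S)$ induced by a
field automorphism of $\CC$.
\proof
See Kramer \cite[Thms.~11 and 18]{Kr}.
\qed
\end{Thm}

Finite simple groups are understood to be nonabelian. A finite group $A$ is
\emph{almost simple} with \emph{socle} $D$ if $D$ is a simple normal subgroup
with trivial centralizer. Then every nontrivial subgroup of $A$ normalized by
$D$ contains $D$.

\begin{Thm}[Nikolov--Segal]\label{NS}
Let $H$ be a topologically finitely generated profinite group.

\noindent{\rm(a)} Every subgroup of finite index in $H$ is open.

\noindent{\rm(b)} If $a,b$ generate $H$ topologically, then every element of
$H'$ is a product of $f$ commutators $[h,y]$ with $h\in H$ and
$y\in\{a^{\pm1},b^{\pm1}\}$. Here $f$ is an absolute constant.

\noindent{\rm(c)} Let $H_0$ be the intersection of all open normal subgroups of
$H$ with almost simple quotient. Let $Y\subseteq H$ be a finite symmetric set
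with $H_0\overline{\langle Y\rangle}=\overline{H'\langle Y\rangle}=H$. Then
every abstract normal subgroup containing $Y$ contains $[H_0,H]$.
\proof
See \cite[Thm.~1.1]{NS1} and \cite[Thms.~1.6 and 1.7]{NS2}.
\qed
\end{Thm}

\begin{Num}\textbf{Finite simple groups.}\label{Facts}
The \emph{rank} of a finite simple group is $n$ for $\Alt(n)$, the untwisted
Lie rank for a group of Lie type, and $0$ for a sporadic group. We use the
following facts.

\smallskip\noindent(a) A finite quasisimple group is generated by two elements.
The outer automorphism group of a finite simple group is solvable of derived
length at most $3$. See \cite[1.3.2]{NS2}.

\smallskip\noindent(b) An almost simple group $A$ is generated by three elements
\cite{DL}. By Gasch\"utz's lemma \cite{Ga}, any three cosets of the socle $D$
which generate $A/D$ therefore have representatives which generate $A$.

\smallskip\noindent(c) There is an absolute constant $C$ such that $Y^k=D$
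whenever $Y$ is a conjugation invariant subset of a finite simple group $D$,
with $|Y|>1$, and $k\geq C\log|D|/\log|Y|$. This is the theorem of Liebeck and
Shalev \cite[Thm.~1.1]{LS}.

\smallskip\noindent(d) Proper subgroups of a finite simple group $D$ have index
at least $|D|^\varepsilon$, where $\varepsilon>0$ depends only on the rank
\cite[1.3.2]{NS2}. Together with (c), this shows that an ultraproduct of finite
simple groups of bounded rank is simple.
\end{Num}

The second part of the next lemma is the argument of Nikolov, Schneider and
Thom \cite{NST}.

\begin{Lem}\label{CompactTarget}
Let $U_1$ be a subgroup of finite index in a profinite group $U$.

\noindent{\rm(a)} The closure of a finitely generated subgroup of $U_1$ lies in
$U_1$.

\noindent{\rm(b)} If $\rho:U_1\to C$ is a homomorphism with dense image in a
compact Lie group, then $C^\circ$ is abelian.
\proof
If $H$ is such a closure, then $H\cap U_1$ is dense in $H$, and open in $H$ by
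Theorem~\ref{NS}(a). This gives (a). For (b), choose a biinvariant metric on
$C$ and $\varepsilon>0$ such that the closed $\varepsilon$-ball around $1$
contains no nontrivial subgroup. Suppose that $\rho(a)$ and $\rho(b)$ are within
$\varepsilon/2f$ of $1$, and put $H=\overline{\langle a,b\rangle}\subseteq U_1$.
By Theorem~\ref{NS}(b), the subgroup $\rho(H')$ lies in the $\varepsilon$-ball.
So $\rho(a)$ and $\rho(b)$ commute. By density, any two elements of $C$ close to
$1$ commute.
\qed
\end{Lem}

This argument needs an invariant metric. The following four results prepare the
noncompact case.

\begin{Lem}\label{Independent}
Let $H$ be a profinite group. For $j\in J$, let $\pi_j:H\to A_j$ be continuous
epimorphisms onto almost simple groups with socles $D_j$, with pairwise
distinct kernels. Then $(\pi_j)_{j\in J}$ maps $E=\overline{H'''}$ onto
$\prod_{j\in J}D_j$.
\proof
We have $\pi_j(E)=D_j$ by No.~\ref{Facts}(a). The kernel of $\pi_j$ is the
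centralizer in $H$ of $E/(E\cap\ker\pi_j)$. So the subgroups $E\cap\ker\pi_j$ are
pairwise distinct, and the quotients are nonabelian and simple. Hence $E$ maps
onto every finite subproduct, and the claim follows by compactness.
\qed
\end{Lem}

Theorem~\ref{NS} applies only to finitely generated groups. The next result
provides one finitely generated subgroup which controls the almost simple
quotients of all larger subgroups. Boundedly generated subgroups which retain
other features of a finite group were found by Lucchini, Morigi and Shumyatsky
\cite{LMS}. Finite abstract composition factors of profinite groups are studied
by Bar-On and Nikolov \cite{BN}.

\begin{Prop}\label{Universal}
Every profinite group $U$ has a closed subgroup $Z$, topologically generated by
three elements, with the following property. Let $Z_1$ be an open normal
subgroup of index $e$ in $Z$, let $H\subseteq U$ be a closed subgroup containing
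$Z_1$, and let $\pi:H\to A$ be a continuous epimorphism onto an almost simple
group whose socle $D$ has order greater than $e$. Then $D\subseteq\pi(Z_1)$.
\proof
Choose a well-ordered descending chain $(U_\lambda)$ of closed normal subgroups,
from $U_0=U$ down to $1$, such that $M_\lambda=U_\lambda/U_{\lambda+1}$ is a
finite minimal normal subgroup of $U/U_{\lambda+1}$, and such that
$U_\lambda=\bigcap_{\kappa<\lambda}U_\kappa$ for limit ordinals $\lambda$. We
construct $z_1,z_2,z_3\in U$ with the following property.
\begin{itemize}
\item[$(*)$] For every simple factor $T$ of every nonabelian $M_\lambda$, each
inner automorphism of $T$ is induced by an element of
$\langle z_1,z_2,z_3\rangle$ which normalizes $T$.
\end{itemize}
We define the $z_i$ modulo $U_\lambda$ by transfinite induction. At a limit
ordinal, $U/U_\lambda$ is the inverse limit of the earlier quotients and there
is nothing to choose. At a successor $\lambda+1$, start with arbitrary lifts
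$z_i\in U/U_{\lambda+1}$, and keep them if $M_\lambda$ is abelian. Otherwise,
consider an orbit of $\langle z_1,z_2,z_3\rangle$ on the simple factors of
$M_\lambda$, of size $m$, say. Its Schreier graph has $3m$ edges. The edge
$(T,i)$ leads from $T$ to $z_iTz_i^\inv$, and we label it by the isomorphism
which $z_i$ induces between these groups. Multiplying $z_i$ on the right by an
element of $T$ changes this label by an arbitrary inner automorphism, and
changes no other label in any orbit.

Fix a spanning tree and a base vertex $T$. At least $3m-(m-1)\geq3$ edges lie
outside the tree. Three of them determine three loops at $T$. Their labels
$\beta_1,\beta_2,\beta_3\in\Aut(T)$ are induced by elements of
$\langle z_1,z_2,z_3\rangle$, and can be varied independently in their cosets
modulo $\Inn(T)$. By No.~\ref{Facts}(b) we can arrange that they generate the
almost simple group $\langle\Inn(T),\beta_1,\beta_2,\beta_3\rangle$. Then $(*)$
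holds for $T$, and by conjugation for the whole orbit. We do this for every
orbit. This completes the induction, and we put
$Z=\overline{\langle z_1,z_2,z_3\rangle}$.

Now let $Z_1,H,\pi$ be given. By compactness, the least ordinal $\kappa$ with
$\pi(H\cap U_\kappa)=1$ is a successor, $\kappa=\lambda+1$. We compute modulo
$U_{\lambda+1}$. Let $R\subseteq M_\lambda$ be the image of $H\cap U_\lambda$.
Then $\pi(R)$ is a nontrivial normal subgroup of $A$, so it contains $D$, and
$M_\lambda$ is nonabelian. For each simple factor $T$ of $M_\lambda$, let $R_T$
be the kernel of the projection $\pr_T:R\to T$. Each $\pi(R_T)$ is trivial or
contains $D$. They cannot all contain the perfect group $D$, since an iterated
commutator of all the $R_T$ lies in $\bigcap_TR_T=1$. Hence there is a factor $T$
such that $\pi|_R=\theta\circ\pr_T$ for a homomorphism $\theta:\pr_T(R)\to A$.
In particular $|T|\geq|D|>e$.

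The group $Z_2=\Nor_{Z_1}(T)$ is normal of index at most $e$ in $\Nor_Z(T)$. By
$(*)$ and because $|T|>e$, its image in $\Aut(T)$ meets $\Inn(T)$ in a
nontrivial normal subgroup, and so contains $\Inn(T)$. As $Z_2\subseteq H$
normalizes $\pr_T(R)\neq1$, we get $\pr_T(R)=T$. Thus $\theta$ is a
$Z_2$-equivariant isomorphism from $T$ onto $D$. So $\pi(Z_2)$ induces all inner
automorphisms of $D$. Since $A$ acts faithfully on $D$, we have
$D\subseteq\pi(Z_2)$.
\qed
\end{Prop}

\begin{Lem}\label{Perfect}
Let $S$ be a noncompact simple Lie group and $r\geq3$. Every finite subset of
$S$ lies in a nontrivial finitely generated perfect subgroup which has no
nontrivial quotient of order at most $r$.
\proof
Put $m=r!$. Let $P_0\subseteq\SL_2(\RR)$ be generated by the upper and lower
unitriangular matrices $u(t)$, $l(t)$ with $t\in\ZZ[1/m]$. It contains
$h(t)=\mathrm{diag}(t,t^\inv)$ for every unit $t$ of this ring, and it is
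generated by $u(1)$, $l(1)$ and $h(m)$. It is perfect, because
$h(2)u(t)h(2)^\inv=u(4t)$, similarly for $l$, and $3$ is a unit. Each $u(t)$ and
$l(t)$ is an $m$th power, so $P_0$ has no nontrivial quotient of order at most
$r$. Since $\fs$ contains $\mathfrak{sl}_2(\RR)$ and $S$ is linear, there is a
homomorphism $\SL_2(\RR)\to S$ with central kernel. The conjugates of the image
of $P_0$ generate the simple group $S$. Finitely many of them generate a subgroup
as required.
\qed
\end{Lem}

Normal subgroups of the ultraproducts in the next lemma have been studied by
Nikolov and Segal \cite{NS2}, Stolz and Thom \cite{ST} and Kramer \cite{Kr2}.
We give a direct proof of the statement that we need.

\begin{Lem}\label{Rank}
Let $D^*$ be an ultraproduct of finite simple groups, or of compact simple Lie
groups, whose ranks tend to infinity along the ultrafilter. Then every
homomorphism $\rho:D^*\to\GL_d(\RR)$ is trivial.
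\proof
Put $m=d^2$. We claim that there is a number $k$ such that every such simple
group $D$ of sufficiently large rank has a subgroup $B$ with these properties:
\begin{itemize}
\item[(i)] $m$ conjugates of $B$ centralize each other in pairs;
\item[(ii)] every element of $B$ is a product of $k$ commutators in $B$;
\item[(iii)] every element of $D$ is a product of $k$ elements of conjugates of $B$.
\end{itemize}
For $D=\Alt(n)$ take $B=\Alt(\lfloor n/m\rfloor)$. A classical group $D$ of rank
$r$ over $\mathbb F_q$ has order at most $q^{3r^2}$ and contains a central
quotient of $\SL_n(q)$ with $n\geq r/2$. Here we let $B$ be the image of a
diagonal block $\SL_{\lfloor n/m\rfloor}(q)$. In both cases (i) is clear, and
(ii) follows from No.~\ref{Facts}(a) and Theorem~\ref{NS}(b). The ratio
$\log|D|/\log|B|$ is bounded in terms of $m$, so (iii) follows from
No.~\ref{Facts}(c).

A compact simple Lie group of large rank is a central quotient of
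$\mathrm{SU}(n)$, $\mathrm{SO}(n)$ or $\mathrm{Sp}(n)$. Let $B$ be the image of a
diagonal block of the same type and of size $2\lfloor n/2m\rfloor$. Again (i) is
clear, and (ii) is Got\^o's theorem \cite[Thm.~6.55]{HM}. For large $n$, the
standard maximal torus lies in a product of $2m$ such blocks, where in
$\mathrm{SU}(n)$ we let consecutive blocks overlap. Every element is conjugate
into this torus, so (iii) holds.

The ultraproduct $B^*\subseteq D^*$ is therefore perfect, its conjugates generate
$D^*$, and it has pairwise commuting conjugates $B_1,\ldots,B_m$. If $\rho$ is
nontrivial, then each $\rho(B_i)$ is nonabelian. Let $C_i$ be the algebra of all
matrices commuting with $\rho(B_1),\ldots,\rho(B_i)$. Then $\rho(B_i)$ lies in
$C_{i-1}$ but not in $C_i$. This gives $d^2=\dim C_0>\cdots>\dim C_m\geq1$, which
is impossible.
\qed
\end{Lem}

We come to the main technical result. Its first step follows an idea from
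\cite{NST}, where the theorems of Nikolov and Segal are used to pass from
approximations by finite groups to approximations by finite simple groups.

\begin{Thm}\label{Profinite}
Let $U_1$ be a subgroup of finite index in a profinite group $U$, not necessarily
open. Then there is no epimorphism from $U_1$ onto a simple Lie group.
\proof
Suppose that $\phi:U_1\to S$ is one. By Lemma~\ref{CompactTarget}, $S$ is not
compact. Since $S$ has no proper subgroups of finite index, we may assume that
$U_1$ is normal in $U$. Put $N=\ker\phi$. Let $Z$ be as in
Proposition~\ref{Universal}, and put $Z_1=Z\cap U_1$ and $e=[Z:Z_1]$. By
Theorem~\ref{NS}(a), $Z_1$ is open in $Z$, and hence topologically finitely
generated.

\step1
\emph{Let $X\subseteq U_1$ be finite. There are a closed subgroup $H$ with
$X\cup Z_1\subseteq H\subseteq U_1$ and a continuous epimorphism $\pi:H\to A$
onto an almost simple group with socle $D$, such that $|D|>e$ and such that some
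element of $D$ is not a product of at most $|X|$ factors $[d,\pi(y)]^{\pm1}$ with
$d\in D$ and $y\in X\cap N$.}

By Lemma~\ref{Perfect} there is a finite set $X_1\subseteq U_1$, containing $X$
and topological generators of $Z_1$, such that $F=\langle X_1\rangle$ has a
nontrivial perfect image $P=\phi(F)$ with no nontrivial quotient of order at most
$e!$. Put $H=\overline F$ and $N_H=N\cap H$. By Lemma~\ref{CompactTarget}(a),
$H\subseteq U_1$. Let $\pi_j:H\to A_j$, $j\in J$, be the continuous epimorphisms
onto almost simple groups, one for each kernel, and let $D_j$ be the socles.
Assume that no $\pi_j$ is as claimed.

Only finitely many $j$ have $|D_j|\leq e$, since $H$ is finitely generated. For
such a $j$ we have $|A_j|\leq e!$, so $A_j=\pi_j(F)$ is not a quotient of $P$.
Hence $\pi_j(y)\neq1$ for some $y\in N_H$, and then the commutators
$[d,\pi_j(y)]$, $d\in D_j$, generate $D_j$. The remaining $j$ are covered by our
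assumption. Inserting trivial commutators, we therefore find
$y_1,\ldots,y_s\in N_H$ and signs $\varepsilon_1,\ldots,\varepsilon_s$,
independent of $j$, such that every element of every $D_j$ has the form
\[
[d_1,\pi_j(y_1)]^{\varepsilon_1}\cdots[d_s,\pi_j(y_s)]^{\varepsilon_s},
\qquad d_i\in D_j.
\]
By Lemma~\ref{Independent}, the $d_i$ can be lifted to $E=\overline{H'''}$ for all
$j$ at once. As $H_0=\bigcap_j\ker\pi_j$, this shows that $E\subseteq N_HH_0$.

Since $P$ is perfect, every $x\in X_1$ lies in $N_HF'''$. So we can write
$x=y_xv_x=y'_xw_x$ with $y_x,y'_x\in N_H$, $v_x\in H'$ and $w_x\in H_0$. The
elements $y_x$, $y'_x$ and their inverses form a set $Y$ as in
Theorem~\ref{NS}(c). Thus $[H_0,H]\subseteq N$, and each $\phi(x)=\phi(w_x)$ is
central in $\phi(H)$. Then $P$ is abelian, a contradiction.

\step2
\emph{Passing to an ultraproduct.}
For each finite $X\subseteq U_1$ choose $\pi_X:H_X\to A_X$, with socle $D_X$, as
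in Step~1. Take an ultrafilter on the set of all $X$ which contains
$\{X\mid X\supseteq X_0\}$ for every finite $X_0\subseteq U_1$. Let
$D^*\trianglelefteq A^*$ be the ultraproducts of the $D_X$ and of the $A_X$.
Every $u\in U_1$ lies in almost all $H_X$, so we get a homomorphism
\[
\psi:U_1\to A^*,\qquad u\mapsto(\pi_X(u))_X.
\]
The subgroup $L=[D^*,\psi(N)]$ is normalized by $D^*$ and by $\psi(U_1)$. The
exceptional elements from Step~1 define an element of $D^*$ outside $L$, so
$Q=D^*/L$ is nontrivial. The group $U_1$ acts on $Q$ by conjugation via $\psi$,
and $N$ acts trivially. Thus $S$ acts on $Q$.

\step3
\emph{The ranks are bounded.}
By Proposition~\ref{Universal}, $\pi_X(Z_1)$ is almost simple with socle $D_X$.
Call $X$ and $X'$ equivalent if $\pi_X$ and $\pi_{X'}$ have the same kernel on
$Z_1$. For each class $\omega$, the groups $D_X$ with $X\in\omega$ are then
canonically identified with one group $D_\omega$. Let $D^\flat\subseteq D^*$
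consist of the elements represented by families which are constant on each class.
This is the ultraproduct of the $D_\omega$ with respect to the image ultrafilter.
By Lemma~\ref{Independent} we have $D^\flat=\psi(E_1)$, where
$E_1=\overline{Z_1'''}$.

Pairs of generators of the $D_\omega$ define two elements of $D^\flat$, and
Theorem~\ref{NS}(b) shows that $D^*=[D^*,D^\flat]$. So $E_1$ acts nontrivially on
$Q$. The simple group $S$ therefore acts faithfully on $Q$. It follows that
$\phi|_{E_1}$ is nontrivial and factors through $\psi(E_1)=D^\flat$. As $S$ is
linear, Lemma~\ref{Rank} shows that the ranks of almost all $D_X$ have a common
bound.

Now $D^*$ is simple by No.~\ref{Facts}(d), so $L=1$. The centralizer of $D^*$ in
$A^*$ is trivial, whence $\psi(N)=1$. So $\psi(U_1)$ is a nontrivial quotient of
$S$, and we identify it with $S$. Its normal subgroup $S\cap D^*$ contains
$D^\flat$. Thus
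\[
D^\flat\subseteq S\subseteq D^*.
\]

\step4
\emph{A contradiction.}
Let $2^{a_X}$ be the largest order of a $2$-element of $D_X$. The group
$S\subseteq D^*$ contains a circle group, so $a_X$ tends to infinity along the
ultrafilter. Choose $g=(g_X)\in D^\flat$ such that $g_X$ has order $2^{a_X}$. The
Zariski closure of $\langle g\rangle$ in $\Aut(\fs)$ is an abelian Lie group with
finitely many components. Its identity component is divisible and lies in $S$.
Hence $g^n=h^{2n}$ for some $n\geq1$ and some $h=(h_X)\in S$.

Let $2^b$ be the largest power of $2$ dividing $n$. For almost all $X$ we have
$a_X>b$ and $g_X^n=h_X^{2n}$. This equation remains true if we replace $h_X$ by
its $2$-part. But then the left side has order $2^{a_X-b}$, and the right side has
order at most $2^{a_X-b-1}$.
\qed
\end{Thm}

In particular, a Lie group with finitely many components which is an abstract
quotient of a profinite group has a solvable identity component. We can now deal
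with totally disconnected groups.

\begin{Thm}\label{TD}
Let $S$ be a finite product of simple Lie groups, let $G\subseteq\AutLie(S)$ be an
open subgroup, and let $\Gamma$ be a totally disconnected locally compact group.
Then every epimorphism $\phi:\Gamma\to G$ has an open kernel.
\proof
Put $N=\ker\phi$, and let $V\subseteq\Gamma$ be a compact open subgroup. Suppose
that $N$ is not closed. Then $\phi(\overline N)$ is a nontrivial normal subgroup
of $G$. It does not centralize $S$, so it contains a simple factor $S_i$. Since
$\overline N\subseteq NV$, we have $S_i\subseteq\phi(V)$. The subgroup
$V\cap\phi^\inv(S)$ has finite index in $V$, and $\pr_i\circ\phi$ maps it onto
$S_i$. This contradicts Theorem~\ref{Profinite}.

So $N$ is closed. Passing to $\Gamma/N$, we may assume that $\Gamma=G$ as an
abstract group, and we have to show that $V$ is finite.

\step1
\emph{All eigenvalues of $g\in V$ on $\fs$ have absolute value $1$.}
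Let $\fs_\lambda\subseteq\fs$ be the real subspace corresponding to the generalized
eigenspaces of $g$ with eigenvalues of absolute value $e^\lambda$. This is a
grading of the Lie algebra $\fs$. So the maps $a_t$ which act on each
$\fs_\lambda$ as the scalar $e^{t\lambda}$ form a one-parameter subgroup of $S$.
Suppose that the claim fails. Replacing $g$ by $g^\inv$ if necessary, we may assume
that the largest $\lambda$ with $\fs_\lambda\neq0$ is positive. Then $\fs_\lambda$
is abelian and consists of nilpotent elements, and $\exp$ maps it isomorphically
onto a subgroup $W\subseteq S$.

The closure $\overline W$ of $W$ in $\Gamma$ is abelian, totally disconnected and
locally compact. Conjugation by $a_t$ is a topological automorphism of
$\overline W$. It multiplies the Haar measure by a positive rational number,
namely a quotient of two indices of compact open subgroups. This defines a
homomorphism from $\RR$ to the free abelian group $\QQ_{>0}$, which must be
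trivial. Now let $n\geq2$ be an integer and $t=(\log n)/\lambda$. Then $a_t$ acts
as $x\mapsto x^n$ on $W$, and by continuity on $\overline W$. If $W_0$ is a compact
open subgroup of $\overline W$, the $n$th powers of its elements therefore form an
open subgroup of $W_0$ of the same measure. Thus the profinite group $W_0$ is
divisible, and hence trivial. So $\overline W$ is discrete.

Let $1\neq x\in W$. The conjugates $g^kxg^{-k}$ lie in the set
$VxV\cap\overline W$, which is compact and discrete, and so finite. But no nonzero
vector in $\fs_\lambda$ has a finite $g$-orbit. This proves the claim.

\step2
\emph{The group $V$ is finite.}
Let $\fh\subseteq\ad(\fs)\cong\fs$ be the Lie algebra of the Zariski closure of
$V$ in $\Aut(\fs)$. Any two conjugates of $V$ in $G$ are commensurable, so $\fh$
is $G$-invariant and hence an ideal. Suppose that $V$ is infinite. Then
$\fh\neq0$. Let $\rho:V\to\Aut(\fh)$ be the restriction. The Zariski closure of
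$\rho(V)$ contains $\Aut(\fh)^\circ$. So every $\rho(V)$-invariant subspace of
$\fh$ is an ideal, and has an invariant complement with respect to the Killing
form. The algebra spanned by $\rho(V)$ is therefore semisimple, and the form
$\mathrm{tr}(xy)$ is nondegenerate on it. Choose a basis $b_1,\ldots,b_k$ of this
algebra in $\rho(V)$. By Step~1, $|\mathrm{tr}(b_i\rho(v))|\leq\dim\fh$ for all
$v\in V$. Hence $\rho(V)$ is bounded, and its closure $C$ in $\Aut(\fh)$ is
compact. Compact linear groups are real algebraic \cite[Ch.~3, \S4]{OV}, so $C$
contains the nonabelian group $\Aut(\fh)^\circ$. This contradicts
Lemma~\ref{CompactTarget}(b).
\qed
\end{Thm}

It remains to consider connected groups. Here a new kind of epimorphism appears.

\begin{Num}\textbf{Ultralimits.}\label{Ultralimits}
Let $K$ be a compact connected group. Then $K/\Cen(K)=\prod_{j\in J}K_j$ is a
product of compact simple Lie groups \cite[Thm.~9.24]{HM}. We write $x_j$ for the
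image of $x\in K$ in $K_j$. Let $S$ be a compact simple Lie group, $\cU$ an
ultrafilter on $J$ and $I\in\cU$, and let $\theta_j:K_j\to S$ be isomorphisms of
Lie groups for $j\in I$. Then
\[
\phi(x)=\lim\nolimits_{\cU}\theta_j(x_j)
\]
defines an epimorphism $K\to S$, which we call an \emph{ultralimit}. If $\cU$ is
principal, then $\phi$ is continuous. Otherwise we call $\phi$ a \emph{free}
ultralimit.

The kernel of a free ultralimit is not a Borel set. Indeed, let $s\in S$ be an
involution. The elements $x$ with $\theta_j(x_j)\in\{1,s\}$ for all $j\in I$ form a
compact subgroup of $K$. The kernel meets it in a dense subgroup of index $2$,
which cannot be open.
\end{Num}

\begin{Lem}\label{CompactSource}
Let $\phi:K\to S$ be an epimorphism from a compact connected group onto a simple
Lie group. Then $S$ is compact and $\phi$ is an ultralimit.
\proof
The center is killed, so we may assume that $K=\prod_{j\in J}K_j$. For
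$I\subseteq J$, the subproducts over $I$ and over its complement have commuting
normal images which generate $S$. So one image is $S$ and the other is trivial.
The sets $I$ with image $S$ thus form an ultrafilter $\cU$, and $\phi$ factors
through the ultraproduct $K^*$. By Lemma~\ref{Rank}, almost all $K_j$ have bounded
rank. So we may identify almost all of them with one group $C$, and we have the
epimorphism $\lim_\cU:K^*\to C$.

We claim that an element $x\in K^*$ with $g=\lim_\cU x_j\neq1$ generates $K^*$ as a
normal subgroup. The conjugates of the image of $\Ad(g^\inv)-1$ span the Lie
algebra of $C$. Hence there are $k_1,\ldots,k_m\in C$ such that the map
\[
F_w:C^m\to C,\qquad(h_1,\ldots,h_m)\mapsto\prod_{i=1}^mk_i[h_i,w]k_i^\inv
\]
is a submersion at the identity for $w=g$. By the implicit function theorem, the
images of the $F_w$, for $w$ near $g$, contain a fixed identity neighborhood $O$.
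As $C$ is compact and connected, $C=O^n$ for some $n$. So for almost all $j$, every
element of $C$ is a product of $2mn$ conjugates of $x_j^{\pm1}$. The claim follows.

The kernel of $K^*\to S$ is therefore contained in the kernel of $\lim_\cU$. It is a
maximal normal subgroup, so the two are equal. We obtain an abstract isomorphism
$S\to C$, which is a homeomorphism by Theorem~\ref{Classical}.
\qed
\end{Lem}

The next lemma lets us extend continuity from a normal subgroup to the whole group.

\begin{Lem}\label{Extend}
Let $S$ be a finite product of simple Lie groups and $\Gamma$ a topological group
with a normal subgroup $\Delta$. Let $\kappa:\Delta\to S$ be a continuous open
epimorphism and $\sigma:\Gamma\to\Aut(S)$ a homomorphism, such that
$\kappa(\gamma x\gamma^\inv)=\sigma(\gamma)(\kappa(x))$ for all $\gamma\in\Gamma$
and $x\in\Delta$. Then $\sigma$ is a continuous map into $\AutLie(S)$.
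\proof
Each $\sigma(\gamma)$ is continuous, because $\kappa$ is a quotient map. For
$s\in S\subseteq\GL(\fs)$, the map $\gamma\mapsto\sigma(\gamma)s\sigma(\gamma)^\inv$
is continuous by our assumption. The same then holds for all $s$ in the linear span
of $S$, which contains $\ad(\fs)$. Thus $\gamma\mapsto\ad(\sigma(\gamma)X)$ is
continuous for every $X\in\fs$.
\qed
\end{Lem}

For a locally compact group $\Gamma$, the identity component $\Gamma^\circ$ has a
largest compact normal subgroup, and the quotient by it is a Lie group
\cite[2.E.14, 2.E.15]{CH}. We denote the identity component of this compact
subgroup by $K(\Gamma)$. It is normal in $\Gamma$.

\begin{Prop}\label{Connected}
Let $\phi:\Gamma\to S$ be an epimorphism from a connected locally compact group onto
a simple Lie group. Then either $S$ is compact and $\phi$ restricts to a free
ultralimit on $K(\Gamma)$, or $\alpha\circ\phi$ is continuous for some
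$\alpha\in\Aut(S)$. Here $\alpha$ is the identity if $S$ is absolutely simple, and
is induced by a field automorphism if $S$ is complex.
\proof
Put $K=K(\Gamma)$. The normal subgroup $\phi(K)$ is $S$ or trivial. In the first
case, $S$ is compact and $\phi|_K$ is an ultralimit by Lemma~\ref{CompactSource}. If
it is not free, then it is continuous and open, and $\phi$ is continuous by
Lemma~\ref{Extend}.

Suppose that $\phi(K)=1$. Let $K_1$ be the largest compact normal subgroup of
$\Gamma$. The totally disconnected normal subgroup $K_1/K$ of $\Gamma/K$ is central,
so $\phi$ factors through the connected Lie group $\Gamma/K_1$. It kills the solvable
radical, and then the center of the semisimple quotient. So it factors through a
finite product of simple Lie groups, and hence through a single factor $L$. Now apply
Theorem~\ref{Classical} to the resulting isomorphism $L\to S$.
\qed
\end{Prop}

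We can now prove the general result. For $n=1$ and $G=S$ it contains the theorem
stated in the introduction.

\begin{Thm}\label{Main}
Let $S=S_1\times\cdots\times S_n$ be a product of simple Lie groups and let
$G\subseteq\AutLie(S)$ be an open subgroup. Let $\Gamma$ be a locally compact group
and $\phi:\Gamma\to G$ an abstract epimorphism. Then $M=\phi(\Gamma^\circ)$ is a
product of some of the $S_i$, and exactly one of the following holds.
\begin{itemize}
\item[\rm(1)] There is $\alpha=\alpha_1\times\cdots\times\alpha_n\in\Aut(S)$ such that
$c_\alpha\circ\phi$ is a continuous map into $\AutLie(S)$. Here $\alpha_i$ is the
identity if $S_i$ is absolutely simple, and is induced by a field automorphism if
$S_i$ is complex. Moreover, $\phi^\inv(M)$ is open in $\Gamma$, and $c_\alpha\circ\phi$
restricts to an open map $\phi^\inv(M)\to M$.
\item[\rm(2)] For some compact factor $S_i$, the map $\pr_i\circ\phi$ restricts to a
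free ultralimit on $K(\Gamma)$.
\end{itemize}
Case {\rm(1)} holds if no $S_i$ is compact, or if $\ker\phi$ is a Borel set, or if
$\Gamma^\circ$ is a Lie group.
\proof
The group $\Gamma^\circ$ is generated by a compact connected subgroup and finitely
many one-parameter subgroups \cite[4.13]{MZ}. All of these are divisible
\cite[Thm.~9.35]{HM}, so $\Gamma^\circ$ has no nontrivial finite quotient. Hence $M$
lies in $S$. Being normal in $G$, it is a subproduct. The product $\tilde M$ of the
remaining factors is also normal in $G$. So
$G\subseteq\AutLie(M)\times\AutLie(\tilde M)$, and we write $\phi=(\phi_1,\phi_2)$
accordingly. The map $\phi_2$ kills $\Gamma^\circ$, and its image contains $\tilde M$.
By Theorem~\ref{TD}, applied to $\Gamma/\Gamma^\circ$, the kernel of $\phi_2$ is open.

Suppose that (2) fails. For each $S_i\subseteq M$, Proposition~\ref{Connected} gives an
$\alpha_i$ such that $\alpha_i\circ\pr_i\circ\phi$ is continuous on $\Gamma^\circ$. For
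the other factors let $\alpha_i$ be the identity. Then
$\alpha\circ\phi:\Gamma^\circ\to M$ is continuous, and it is open since $\Gamma^\circ$
is $\sigma$-compact. By Lemma~\ref{Extend}, $c_\alpha\circ\phi_1$ is a continuous map
into $\AutLie(M)$. So $c_\alpha\circ\phi$ is continuous. The subgroup
$\phi^\inv(M)=\ker\phi_2\cap(c_\alpha\circ\phi_1)^\inv(M)$ is open, because $M$ is open
in $\AutLie(M)$. The map $\phi^\inv(M)\to M$ is open because its restriction to
$\Gamma^\circ$ is. Thus (1) holds.

Finally, choose finitely many $\gamma_k\in\Gamma$ whose images generate a dense subgroup
of $S_i$. The kernel of $\pr_i\circ\phi$ on $K(\Gamma)$ consists of the elements $x$ with
$[x,\gamma_k]\in\ker\phi$ for all $k$. It is a Borel set if $\ker\phi$ is, and then (2) is
excluded by No.~\ref{Ultralimits}. In particular, (1) and (2) cannot both hold. If
$\Gamma^\circ$ is a Lie group, then $K(\Gamma)/\Cen(K(\Gamma))$ has only finitely many
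simple factors, and there are no free ultralimits.
\qed
\end{Thm}

If $\Gamma$ is $\sigma$-compact, then $M$ has countable index in case (1), so $M=S$ and
$c_\alpha\circ\phi$ is open. In case (2) with $G=S$ simple, the free ultralimit determines
$\phi$ on all of $\Gamma$, through the equation
$\phi(\gamma)\phi(x)\phi(\gamma)^\inv=\phi(\gamma x\gamma^\inv)$ for $x\in K(\Gamma)$. Case
(2) occurs for every compact simple $S$, for example with $\Gamma=S^\NN$.

We conclude with groups that have a center, such as the universal covering group of
$\SL_2(\RR)$.

\begin{Cor}\label{Center}
Let $G$ be a connected Lie group whose Lie algebra is a direct sum of $n$ absolutely
simple ideals. The center of $G$ may be infinite.

\noindent{\rm(a)} There are exactly $2^n$ locally compact group topologies on $G$. Each is
obtained by declaring the analytic subgroup of an ideal, with its Lie group topology, to be
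open.

\noindent{\rm(b)} An epimorphism from a locally compact group onto $G$ is continuous if and
only if its kernel is a Borel set.
\proof
The center $C$ of $G$ is countable, and $S=G/C$ is a product of $n$ absolutely simple Lie
groups. The topologies described in (a) are clearly distinct locally compact group
topologies. Let $\Gamma$ be the group $G$ with any locally compact group topology. Then $C$
is closed in $\Gamma$, and discrete by Baire's theorem. By Theorem~\ref{Main}, some
subproduct $M$ of $S$ is open in $\Gamma/C$ and carries its Lie group topology there. So
$\Gamma$ is a Lie group, and $\Gamma^\circ$ is a covering group of $M$. Let $\hat M$ be the
universal covering group of $M$. The map $\hat M\to M$ lifts to continuous homomorphisms
$p:\hat M\to\Gamma$ and $q:\hat M\to G$. Then $x\mapsto p(x)q(x)^\inv$ is a homomorphism from
the perfect group $\hat M$ to $C$, whence $p=q$. Thus $\Gamma^\circ$ is the analytic subgroup
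$q(\hat M)$ with its Lie group topology. This proves (a).

For (b), let $\phi:\Gamma\to G$ be an epimorphism whose kernel $N$ is a Borel set. Then
$\phi^\inv(C)$ is a countable union of cosets of $N$, and so is a Borel set. By
Theorem~\ref{Main}, the composite $\Gamma\to S$ is continuous, and $\phi^\inv(C)$ is closed.
The Borel subgroup $N$ has countable index in it, so $N$ is open in $\phi^\inv(C)$ and closed
in $\Gamma$. By (a), the topology of $\Gamma/N$ is at least as fine as that of $G$. The
converse is clear.
\qed
\end{Cor}

\begin{Num}\textbf{Remarks on the hypotheses.}
(a) If $G$ has a center, a condition on the kernel is needed even in the absence of compact
factors. For a discontinuous character $\chi:(\ZZ/2)^\NN\to\{\pm1\}$, the map
$(g,v)\mapsto\chi(v)g$ is a discontinuous epimorphism
$\SL_2(\RR)\times(\ZZ/2)^\NN\to\SL_2(\RR)$.

\smallskip\noindent(b) For $\sigma$-compact $\Gamma$ and bijective $\phi$, Kramer
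\cite[Thm.~20]{Kr} allows any group $G$ between $S$ and $\Aut(S)$. This does not carry over to
Theorem~\ref{Main}. Let $k\subseteq\CC$ be generated by a transcendence basis over $\QQ$, and
give $S=\mathrm{PSL}_2(\CC)$ the discrete topology. Then
$S\rtimes\mathrm{Gal}(\CC/k)\subseteq\Aut(S)$ is a nondiscrete, totally disconnected, locally
compact group. It is not conjugate into $\AutLie(S)$, since it contains $S$ with infinite
index.

\smallskip\noindent(c) For complex $S$, it is not enough to assume that $\phi$ has Zariski
dense image, as a field embedding $\QQ_p\to\CC$ and the resulting map
$\SL_2(\ZZ_p)\to\mathrm{PSL}_2(\CC)$ show. We do not know whether this weaker assumption
suffices when $S$ is noncompact and absolutely simple.
\end{Num}

\end{document}
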